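\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newcommand{\pf}{\noindent\textit{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\wt}{\widetilde}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Zt}{\mathbf{Z}/2}
\newcommand{\mut}{\pmb{\mu}_2}
\newcommand{\alt}{\pmb{\alpha}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Olog}{\Omega^1_{\log}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Equations and invariants for all genus-one fibrations\\
on Enriques surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
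\noindent We give equations for every genus-one fibration on every
Enriques surface in characteristic two. We decide which equations define
Enriques surfaces and which define the same fibration. The outcome is a
complete list of the Enriques surfaces having a given rational elliptic or
quasi-elliptic surface as Jacobian. This extends the results of
Salomonsson on exceptional surfaces and of Katsura and Sch\"utt on
quasi-elliptic ones. As an application we find complete invariants for
exceptional Enriques surfaces, and correct a uniqueness statement of
Salomonsson.
\end{abstract}

\section{Introduction and statement of results}
We work over an algebraically closed field $k$ of characteristic two. An
\emph{Enriques surface} is a smooth projective surface $X$ with
numerically trivial canonical class and $\chi(\cO_X)=1$. Its \emph{type}
is the group scheme $\Pic^\tau X$, which is $\Zt$, $\mut$ or $\alt$. Every
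Enriques surface has a genus-one fibration over $\PP^1$, elliptic or
quasi-elliptic. Such a fibration has two double fibers in type $\Zt$ and
one in the other two types. We use \cite{CD} for these and other basic
facts.

Salomonsson \cite{Sal} found equations for the surfaces that have a
half-fiber of type $\wt E_6$, $\wt E_7$ or $\wt E_8$ and a smooth rational
bisection. He divides the classification into three problems: to show that
the equations define Enriques surfaces, that all the surfaces in question
arise, and that each arises only once. He leaves the third problem open in
type $\alt$. Here we treat all three problems with no hypothesis on the
surface or on the fibration, the third by means of a complete set of
invariants.

There are two kinds of equations. The variables are $t,u,z$, and $t$ is
the coordinate on the base. With $\eps\in\{0,1\}$ and $\lambda\in k$ they
read
\begin{align}
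t\bigl(z^2+(ls+mu+n)z+bus+du\bigr)&=as^2+cs+e, & s&=tu^2,\tag{I}\\
z^2+(ls+mu+n)z+bus+du&=as^2+cs+e, & s&=u^2+\lambda t^\eps u+t^{1+2\eps}.
\tag{II}
\end{align}
The coefficients are polynomials in $t$ of at most the following degrees.
\[
\begin{array}{c|cccccccc}
 & l&m&n&a&b&c&d&e\\ \hline
\text{(I)} & -\eps&1&\eps&2-2\eps&1-\eps&2&1+\eps&2+2\eps\\
\text{(II)}& 1-\eps&0&1+\eps&3-2\eps&2-\eps&2&1+\eps&2+2\eps
\end{array}
\]
Write $a^+$ for the coefficient in $a$ of the highest permitted power of
$t$, and likewise for the others. As part of the definition we require
\begin{align*}
&a(0)e(0)\neq0,\quad a^+e^+\neq0 &&\text{in (I)},\\
&a^+=\kappa^2,\quad l^+=\kappa\lambda,\quad b^+=\kappa n^+
\quad\text{for some }\kappa\in k^* &&\text{in (II)}.
\end{align*}
To each equation we attach a Weierstrass equation in new variables $x,y$.
Put
\begin{align*}
&\rho=t,\quad D=d,\quad E=e &&\text{in (I)},\\
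&\rho=1,\quad D=d+\lambda t^\eps(x+c),\quad E=e+t^{1+2\eps}(x+c)
 &&\text{in (II)},
\end{align*}
and $H=l^2E+lnx+n^2a$. The Weierstrass equation is
\begin{multline}\label{W}
y^2+\bigl(mx+\rho(lD+nb)\bigr)y=(x+c)(x^2+\rho H)+m^2aE\\
+\rho\,(aD^2+bDx+b^2E+manD+mlbE)+\rho^2lnbD .
\end{multline}
We shall see that its usual coefficients $a_1,a_2,a_3,a_4,a_6$ satisfy
$\deg a_i\le i$. Read as forms of degree $i$, they define a Weierstrass
fibration $W\to\PP^1$.

\begin{The}\label{first}
Every genus-one fibration on an Enriques surface is birationally given by
an equation {\rm(I)} in type $\Zt$, by an equation {\rm(II)} with
$\lambda\ne0$ in type $\mut$, and by an equation {\rm(II)} with
$\lambda=0$ in type $\alt$. The minimal Weierstrass model of its Jacobian
is \eqref{W}.
\end{The}

We next describe the invariants. Fix a Weierstrass fibration $W$ with
$\deg a_i\leq i$ and with only rational double points. An \emph{Enriques
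torsor} under $W$ is a genus-one fibration on an Enriques surface together
with an identification of its Jacobian with $W$. A torsor has a class in
the Brauer group of $k(W)$. For a point $p\in\PP^1$ let $\KK_p$ be the
completion of $k(W)$ along the fiber $W_p$. We call the image of the class
in $\Br(\KK_p)$ the \emph{symbol} of the torsor at $p$.

As usual $[f,g)$ is the class of the quaternion algebra with $i^2+i=f$,
$j^2=g$ and $ji=(i+1)j$. A $1$-form $\omega$ has a Brauer class
$\{\omega\}$, additive in $\omega$, with $\{f\,dg/g\}=[f,g)$. The class of
the torsor (I) or (II) will turn out to be
\begin{equation}\label{alpha}
\bigl[\,aE/x^2,\ \rho a(x^2+\rho H)\,\bigr).
\end{equation}

Let $\pi$ be a parameter at $p$. Choose a local Weierstrass equation, with
discriminant $\Delta$ and invariant differential $\eta$, normalised as
follows. If $a_1(p)\ne0$, then $a_3=a_4=0$. If $W_p$ is cuspidal, then all
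$a_i$ vanish at $p$, and we write $a_{i1}$ for the coefficient of $\pi$ in
$a_i$. Define two subgroups of $k$ by the table
\[
\begin{array}{l|c|c}
W_p & A_p' & A_p''\\ \hline
\text{ordinary} & \{0,\ \Delta(p)/a_1(p)^8\} & k\\
\text{supersingular or nodal} & 0 & k\\
\text{cuspidal} & k & \{\kappa : a_{31}\kappa=a_{11}^2\kappa^2\}
\end{array}
\]

\begin{The}\label{second}
$i)$ An equation {\rm(I)} or {\rm(II)} defines a surface birational to an
Enriques surface if and only if \eqref{W} has only rational double points.
The type is then as in theorem~\ref{first}. The double fibers lie over $0$
and $\infty$ in {\rm(I)} and over $\infty$ in {\rm(II)}.

$ii)$ Two Enriques torsors under $W$ are isomorphic if and only if their
double fibers lie over the same points and their symbols at these points
agree.

$iii)$ For each $p$ there is a subgroup $A_p\subset\Br(\KK_p)$ and an
exact sequence
\[
0\to A_p'\to A_p\to A_p''\to0 .
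\]
Here $h\in A_p'$ maps to $\{hx^{-2}d\pi/\pi\}$, and the elements over
$\kappa\in A_p''$ have the form $\{\omega/\pi\}$ with
$\omega|_{W_p}=\kappa\eta$. Taking symbols gives bijections
\begin{align*}
\{\text{Enriques torsors with double fibers over $p\neq q$}\}
 &\longleftrightarrow (A_p'\setminus0)\times(A_q'\setminus0),\\
\{\text{Enriques torsors with a single double fiber, over $p$}\}
 &\longleftrightarrow A_p\setminus A_p' .
\end{align*}
The torsors in the second line have type $\mut$ if $a_1(p)\ne0$ and type
$\alt$ otherwise. For an equation {\rm(I)} the two values of $h$ are
$a(0)e(0)$ and $a^+e^+$. For an equation {\rm(II)} the image in
$A_\infty''$ is the parameter $\kappa$.
\end{The}

Thus two fibered Enriques surfaces are isomorphic exactly when some
isomorphism of their Weierstrass models, which may move the base, matches
their symbols. The table also gives obstructions. For instance, a rational
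elliptic surface with $j\not\equiv0$ is the Jacobian of a fibration on an
$\alt$-surface if and only if $j$ has degree $8$ or $12$.

The closest earlier result is that of Katsura and Sch\"utt \cite{KS}. They
give normal forms for the quasi-elliptic fibrations on Enriques surfaces,
and show that a general rational quasi-elliptic surface has families of
Enriques torsors of dimension four in type $\Zt$ and three in type $\alt$.
These dimensions can be read from the last row of the table. They leave
general surfaces with a smooth rational curve to future work; our theorems
cover those and also the surfaces without such a curve. In types $\Zt$ and
$\alt$, equations corresponding to $\eps=1$ occur as an intermediate step
in \cite{Sal}.

Several of the methods are borrowed. Equation (I) is the analogue of
Horikawa's complex model \cite{Hor}; see \cite{RUZ} for a recent treatment
and \cite{CD} for double plane models in any characteristic. Like Liedtke
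\cite{Lie}, we work equivariantly on the canonical double cover. Formula
\eqref{W} is an instance of the known formula for the Jacobian of a
genus-one curve of degree two, cf.~\cite{CFS}. Lemma~\ref{delta} is in the
spirit of the work of Raynaud and of Bertapelle and Tong \cite{BT} on
local torsors, and it evaluates Brauer classes on discs as in \cite{BN}.

Theorem~\ref{second} classifies surfaces together with a fibration. It
does not say when two different fibrations lie on the same surface. This
question does not arise for Salomonsson's surfaces, which are the
\emph{exceptional} surfaces of Ekedahl and Shepherd-Barron \cite{ESB},
because they have a distinguished fibration. By
\cite[Theorems 1 and 2$(i)$]{Sal} they are, in our coordinates, the
surfaces
\begin{gather}
t\bigl(z^2+(v^2tu+\beta t)z+(v^3t+\gamma t^2)u\bigr)
 =t^2u^4+v^2t^2u^2+t^4+1,\label{S1}\\
z^2+(wt+\beta)z=tu^4+wu^3+(wt^3+\gamma)u+t^7,\label{S2}
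\end{gather}
of types $\Zt$ and $\alt$ respectively. The pair $(\beta,\gamma)$ is his
$(b_{32},a_{53})$, respectively $(b_{50},a_{80})$. The triples
$(v,\beta,\gamma)$ and $(w,\beta,\gamma)$ are non-zero, and the half-fiber
has type $\wt E_6$, $\wt E_7$ or $\wt E_8$ according as the first non-zero
entry is the first, second or third.

\begin{The}\label{third}
$i)$ The isomorphism classes of exceptional surfaces of type $\Zt$
correspond bijectively to the points of $k^3\setminus0$, the surface
\eqref{S1} going to
\[
(v,\ \ \beta^4+v^6\beta^2+v^9\beta,\ \ \gamma^2+v^2\beta\gamma).
\]

$ii)$ In \eqref{S2} we may take the first non-zero parameter to be $1$. If
$w=1$, a complete invariant of the surface is the pair
\[
(I,I')=(\gamma+\beta^3+\beta^8,\ \
\gamma^4+\beta\gamma^2+\beta^4\gamma+\beta^7)
\]
up to $(I,I')\sim(\zeta I,\zeta^{-1}I')$ with $\zeta^5=1$. If $w=0$ and
$\beta=1$, a complete invariant is $(\gamma^8+\gamma)^7$. These invariants
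take all values. If $w=\beta=0$ there is a single surface.
\end{The}

Part $ii)$ settles the problem left open in \cite{Sal}. Part $i)$ confirms
the uniqueness asserted in \cite[Theorem 2$(ii)$]{Sal} for $\wt E_7$ and
$\wt E_8$, but shows that it fails for $\wt E_6$, where a general surface
has exactly eight equations. One coincidence is easy to see directly:
$z\mapsto z+v^2tu$ replaces $\gamma$ by $\gamma+v^2\beta$.

\section{Proof of theorem~\ref{first}}
Let $X\to\PP^1$ be the fibration and $F$ a half-fiber, placed over
$\infty$. Recall that $h^0(\cO_X(F))=h^0(\cO_F)=1$ and
$\omega_F\cong\cO_F$, and that a line bundle on $F$ of degree $\leq0$ on
every component has a non-zero section only if it is trivial.

Since $F$ is primitive in a unimodular lattice, Riemann--Roch gives an
effective divisor, and hence an irreducible curve $B$, with $B\cdot F=1$.
Take $B$ of least degree for some polarisation. If $B^2>0$, then $B-F$ is
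effective and its horizontal part has smaller degree. So either $B$ is a
half-fiber of another fibration, and we put $\eps=0$, or $B^2=-2$, and we
put $\eps=1$.

Let $Y\to X$ be the canonical double cover. It is a torsor under the
Cartier dual $G$ of $\Pic^\tau X$, and $Y$ is integral and Gorenstein with
$\omega_Y\cong\cO_Y$. Let $\wt F$ be the preimage of $F$. We first lift the
fibration to a morphism $U\colon Y\to\PP^1$ with fiber $\wt F$ over
$\infty$.

In type $\Zt$ we have $G=\mut$, so functions on $Y$ split into even and
odd parts. Put the other double fiber over $t=0$. Then $t=U^2$ with $U$
odd. Moreover $h^0(\cO_{\wt F})=1$, because $\omega_X|_F$ is non-trivial.

In the other types $G=\{\gamma:\gamma^2=\lambda\gamma\}\subset\mathbf G_a$,
where $\lambda=0$ exactly in type $\alt$. It acts by
$g\mapsto g+\gamma\,\partial g$, where
\[
\partial^2=0,\qquad
\partial(gh)=g\,\partial h+h\,\partial g+\lambda\,\partial g\,\partial h .
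\]
The operator $\partial$ makes $\cO_Y$ a non-split extension of $\cO_X$ by
$\cO_X$. By Riemann--Roch and duality, $H^1(\cO_X(\pm F))=0$. Hence there
is a $U\in H^0(\cO_Y(F))$ with $\partial U=1$, and the extension stays
non-split on $F$, so that $h^0(\cO_{\wt F})=1$ again. As $\cO_X(F)|_F$ is
trivial and $U$ is not constant, $U$ generates $\cO_Y(F)$ along $\wt F$.
The invariant function $t=U^2+\lambda U$ has polar divisor $2F$ and is
therefore a coordinate on the base.

\begin{Lem}\label{fibers}
On every fiber of $U$ the bundle $\cO_Y(B)$ is globally generated, with
$h^0=2$ and $h^1=0$. On the preimage of a half-fiber its sections form the
regular representation of $G$.
\end{Lem}
\pf Away from the double fibers, $Y$ is the base change of $X$ along
$U\mapsto t$. There we have a nef bundle of degree two on a non-multiple
Kodaira fiber, and the statement is standard, cf.~\cite{CFHR}. On $\wt F$
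the bundle is an extension of two nef line bundles of degree one on $F$,
each with $h^0=1$ and $h^1=0$. This gives the cohomology and the
representation. The invariant section vanishes exactly on the orbit over
the point $B\cap F$. The base scheme is invariant, so it is either empty
or this whole orbit. The latter would give $2=h^0(\cO_{\wt F})$. \qed

We now choose a fiber coordinate $V$, which is odd in type $\Zt$ and
satisfies $\partial V=t^\eps$ in the other types. If $\eps=0$, let $V$ be
attached to $B$ as $U$ is to $F$. If $\eps=1$, then $U_*\cO_Y(B+2F)$ has
rank two and Euler characteristic four, and $1,U,U^2$ span a subbundle
$\cO(2)$. So it is $\cO(2)\oplus\cO$, and we let $V$ generate the second
summand. In type $\Zt$ we take $V$ homogeneous, and it is odd by the
lemma. In the other types $\partial V$ is an invariant combination of
$1,U,U^2$, that is, a combination of $1$ and $t$. By the lemma it involves
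$t$. Adding a multiple of $U$ to $V$ and rescaling gives $\partial V=t$.

We obtain an equivariant morphism of degree two from $Y$ to the ruled
surface $\mathbf F_{2\eps}$ with coordinates $U,V$. Near $U=\infty$ its
fiber coordinate is $V/t^\eps$. The morphism contracts the preimages of
the fiber components disjoint from $B$. On $X$ these components contract
to rational double points, and the torsor descends to the contraction. So
$G$ acts freely on the Stein factorisation $Y'$, which is Gorenstein with
trivial dualising sheaf and is finite and flat over $\mathbf F_{2\eps}$.
By duality $\cO_{Y'}$ is an extension of the canonical bundle $\omega$ of
$\mathbf F_{2\eps}$ by $\cO$. It splits because $H^1(\omega^{-1})=0$. Thus
$Y'$ has an equation
\[
Z^2+PZ=Q,\qquad P\in H^0(\omega^{-1}),\quad Q\in H^0(\omega^{-2}).
\]
The space $H^0(\omega^{-j})$ is spanned by the $U^iV^r$ with $i,r\le2j$ if
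$\eps=0$, and with $i+2r\le4j$ if $\eps=1$. The space
$H^0(\omega^{-1})\oplus kZ=H^0(\cO_Y(2B+(2+2\eps)F))$ is stable under $G$.

\subsection{The $\Zt$ case}
Take $Z$ homogeneous. If it were even, the points over $U=V=0$ would be
fixed. So $Z$ is odd, and then $P$ is odd and $Q$ is even. Write
\[
P=U(lV^2+n)+mV,\qquad Q=aV^4+cV^2+e+UV(bV^2+d)
\]
with coefficients in $k[t]$. Their degrees are bounded as in the table.
The section $Q$ does not vanish at any of the four fixed points of
$\mathbf F_{2\eps}$, since the point $Z=0$ above it would be fixed. This
says that $a(0)$, $e(0)$, $a^+$ and $e^+$ are non-zero. Putting $V=Uu$ and
$Z=Uz$ gives (I), and $t,u,z$ generate the field of invariants.

\subsection{The $\mut$ and $\alt$ cases}
The functions $u=V+t^\eps U$ and $s=V^2+\lambda t^\eps V$ are invariant
and are related as in (II). On the nine-dimensional space
$H^0(\omega^{-1})$ the image of $\partial$ has basis $1,u,t,s$ if
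$\eps=0$, and $1,u,t,t^2$ if $\eps=1$. The kernel is spanned by the image
and by $S=t^{1-\eps}s$. After changing $Z$ we may therefore assume that
$\partial Z=\kappa S$ with $\kappa\in k$. Now $Z/S$ is a coordinate for
the cover near the fixed point $U=V/t^\eps=\infty$, so $\kappa\neq0$
because the action is free.

The function $z=Z+\kappa US$ is invariant, and
\[
z^2+Pz=Q+\kappa^2U^2S^2+\kappa USP .
\]
Applying $\partial$ shows that $P$ and the right-hand side are invariant.
They are thus polynomials in $t$ and $u$, of degree at most two and four
in $u$. This is an equation of the shape (II), and it remains to find the
conditions at infinity. Divide
\begin{equation}\label{rescale}
\begin{array}{c|ccccccccccc}
 &z&u&s&l&m&n&a&b&c&d&e\\ \hline
\text{by }t^i,\ i=&1{+}\eps&\eps&2\eps&1{-}\eps&1&1{+}\eps&2{-}2\eps
 &2{-}\eps&2&2{+}\eps&2{+}2\eps
\end{array}
\end{equation}
and divide $V$, $P$, $Q$ like $u$, $z$, $z^2$. We keep the same names. Then
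$u=V+U$, and $P$ and $Q$ are polynomials in $V$ whose coefficients are
regular at $U=\infty$. Using $U^2=t+\lambda U$ we find
\begin{align*}
P={}&ls+mV+(n+mU),\\
Q={}&\bigl(a+\kappa^2t+\kappa(l+\kappa\lambda)U\bigr)s^2+(b+\kappa mU)Vs\\
 &+\bigl(c+\kappa mt+(b+\kappa n+\kappa\lambda m)U\bigr)s+dV+(e+dU).
\end{align*}
Let $O$ be the local ring at $t=\infty$ and $\pi=1/t$. For $g,h\in k(t)$
the function $g+hU$ is regular at infinity if and only if $g\in O$ and
$h\in\pi O$. So the rescaled equation satisfies
\begin{equation}\label{local}
\begin{gathered}
s=u^2+\lambda u+t,\qquad n,\ c,\ e,\ a+\kappa^2t\in O,\\
m,\ d,\ l+\kappa\lambda,\ b+\kappa n\in\pi O .
\end{gathered}
\end{equation}
These are exactly the conditions imposed on (II) in the introduction.

\subsection{The Jacobian}
Let $K$ be an algebraic extension of $k(t)$. Let $W_K$ be a regular
Weierstrass cubic over $K$, with smooth locus $W_K^0$. The torsors under
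$W_K^0$ are the smooth loci of the regular geometrically integral
genus-one curves $C$ with $\Pic^0C=W_K^0$. The field $K$ is $C_1$, and the
Brauer group of a proper curve over a separably closed field vanishes
\cite{Gro}. So the Hochschild--Serre sequence gives the standard
isomorphism
\[
H^1(K,W_K^0)\cong\Br(W_K).
\]
The class of $C$ restricts on $W_K^0$ to the obstruction to representing
the tautological point of $\Pic^0C$ by a line bundle, cf.~\cite{Lic}.
Since $\Br(K)=0$, this class is invariant under translation by $K$-points.

\begin{Pro}\label{jac}
Let $C$ be the double cover of the $u$-line given by an equation of the
shape {\rm(I)} or {\rm(II)}, with arbitrary coefficients in $K$ and
$a\ne0$. Then $C$ is regular and geometrically integral if and only if the
cubic \eqref{W} is regular. In that case the cubic is the Jacobian of $C$,
and the Brauer class of $C$ is \eqref{alpha}.
\end{Pro}
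\pf In the coordinates $(x_1,\dots,x_4)=(z,s,u,1)$ the curve $C$ is the
base locus of the pencil of quadrics $\sum_{i\le j}q_{ij}x_ix_j$ with
parameter $x$, where
\begin{gather*}
q_{11}=1,\quad q_{22}=a/\rho,\quad q_{33}=x+c,\quad q_{44}=E/\rho,\\
q_{12}=l,\quad q_{13}=m,\quad q_{14}=n,\quad q_{23}=b,\quad
q_{24}=x/\rho,\quad q_{34}=D .
\end{gather*}
The member $x=\infty$ is the cone given by the definition of $s$. The
discriminant double cover of the pencil is
\[
y^2+e_1y=e_2+\sum q_{ii}q_{jj}q_{kl}^2+\sum q_{ii}q_{jk}q_{jl}q_{kl}.
\]
Here $e_1,e_2$ are the elementary symmetric functions of $q_{12}q_{34}$,
$q_{13}q_{24}$, $q_{14}q_{23}$, and the sums, in which the four indices
are distinct, have six and four terms. The substitution
$y\mapsto y/\rho+lD+nb$ turns this into \eqref{W}.

Suppose that $C$ is geometrically non-reduced. Then $l=m=n=b=0$ and $D$ is
a multiple of $x$, so \eqref{W} is singular at the rational point $x=y=0$.
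Suppose that $C$ is geometrically reducible. Then over a separable
extension some member of the pencil is $x_1x_2$ in suitable coordinates.
At this member $e_1$ vanishes and the right-hand side vanishes twice. In
both cases the cubic is not regular.

Now let $C$ be geometrically integral. All members of the pencil have rank
at least three, so the scheme of lines on them is a smooth conic bundle
over the discriminant cover, and its fibers are the rulings. Sending a
subscheme of length two to the line it spans identifies
$\mathrm{Hilb}^2C$ with this scheme of lines, and linear systems
correspond to rulings. Hence $\Pic^2C$ is an open subscheme of the cubic.
We identify it with $\Pic^0C$ by means of the given pencil of degree two,
which corresponds to the point at infinity. Over the separable closure of
$K$, the curve $C$ is birational to $\Pic^0C$ and so to the cubic. Both
have arithmetic genus one, so one is regular if and only if the other is.

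The obstruction at the generic point of $\Pic^2C$ is the class of the
conic formed by its effective divisors. This conic is the ruling, and so
is isomorphic to the plane section $x_3=0$. The form of that section is
the orthogonal sum of $q_{22}x_2^2+q_{24}x_2x_4+q_{44}x_4^2$ and
$\langle(x^2+\rho H)/x^2\rangle$. Its class is \eqref{alpha}. \qed

If in case (II) we split off the variables $x_1,x_2$ or $x_1,x_4$ instead,
we get two more expressions for the same class:
\begin{equation}\label{alpha2}
[\,a/l^2,\ x^2+H)\quad(l\neq0),\qquad [\,E/n^2,\ x^2+H)\quad(n\ne0).
\end{equation}

For (I) the bounds $\deg a_i\le i$ follow at once from the table of
degrees. For (II), dividing $x$ by $t^2$ and $y$ by $t^3$ turns \eqref{W}
into the same formula in the rescaled coefficients \eqref{rescale}, with
$\eps=0$, and similarly for \eqref{alpha}. By \eqref{local} the only terms
that might have a pole are
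\[
(l^2t+\lambda^2a)(x+c)^2\quad\text{and}\quad(n^2a+b^2t)(x+c),
\]
and their poles cancel. So $\deg a_i\leq i$ here as well. Finally, a
genus-one fibration and its Jacobian have the same $\chi(\cO)$, see
\cite[\S5.3]{CD}. For an Enriques surface this number is one, and so
\eqref{W} is minimal. This proves theorem~\ref{first}.

\section{Proof of theorem~\ref{second}}
Let $W$ have only rational double points and let $J$ be its minimal
resolution, a rational surface. From now on $O$ is the henselian local
ring of $\PP^1$ at $p$, and $K_p$ is its fraction field. A \emph{local
class} is an element of $\Br(W_{K_p})$ killed by two. We write $\cZ^1$ for
the sheaf of closed $1$-forms, $\cB^i$ for the sheaves of exact forms and
$\cC$ for the Cartier operator. We shall use the following standard facts.

\begin{itemize}
\item[(a)] In the \'etale topology,
$\Olog=\mathbf G_m/\mathbf G_m^2$ is the kernel of the surjection
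$1-\cC\colon\cZ^1\to\Omega^1$. The group $H^1(\Olog)$ maps onto the
$2$-torsion of the Brauer group, and $\omega\mapsto\{\omega\}$ is induced
by the boundary map. Exact forms and the forms $(f^2+f)\,dg/g$ have class
zero.
\item[(b)] (Ogg--Shafarevich.) The group of torsors over $k(t)$ killed by
two is the direct sum of the groups of local classes. In the elliptic and
the quasi-elliptic case alike, this follows by excision from $\Br(J)=0$,
$H^2(J,\Olog)=0$ and Artin's theorem $\Br(J_O)=0$, see \cite{Gro} and
\cite[\S5.4]{CD}. The fiber over $p$ is double if the local class is
non-zero, and non-multiple otherwise.
\item[(c)] (Kato \cite{Kat}, with Tsen's theorem for $k(W_p)$.) Let
$\omega$ be a form over $\KK_p$ that is regular along $W_p$. Then
$\{\omega\}=0$, and the class $\{\omega/\pi\}$ determines the restriction
$\omega|_{W_p}$, which we call its \emph{leading term}. If the leading
term is zero we call the class \emph{tame}. The map
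$\varphi\mapsto\{\varphi\,d\pi/\pi\}$ identifies $k(W_p)/\{f^2+f\}$ with
the group of tame classes.
\end{itemize}

We define $A_p$ to be the group of local classes whose symbol has the form
$\{\omega/\pi\}$ with leading term $\kappa\eta$ for some $\kappa\in k$. We
shall show in turn that our equations give such classes, that a local
class is determined by its symbol, that $A_p$ has the stated structure,
and that its elements give Enriques surfaces.

\subsection{The symbols of the equations}
For an equation (I), the second entry of \eqref{alpha} has odd valuation
along the fibers over $0$ and $\infty$. So the symbols there are
$\{hx^{-2}d\pi/\pi\}$, with $h=a(0)e(0)$ and $h=a^+e^+$. In the local
coordinates each of these fibers has the form
$y^2+mxy=x^3+cx^2+m^2h$. Either it is ordinary and $x$ vanishes at its
point of order two, or it is cuspidal and $x$ vanishes at the cusp. So on
the fiber $x$ agrees with the normalised coordinate of the introduction.

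By a \emph{local equation} (II) we mean one with coefficients in $K_p$
that satisfies \eqref{local}, with $t=1/\pi$ and $\kappa\neq0$.

\begin{Lem}\label{symbol}
The symbol of a local equation {\rm(II)} has the form $\{\omega/\pi\}$
with leading term $\kappa\eta$, and $a_1(p)=\kappa\lambda^2$. If $W_p$ is
cuspidal, then $a_{31}=\kappa a_{11}^2$.
\end{Lem}
\pf On the fiber, $a_1x+a_3=\kappa(\lambda^2(x+c)+n^2)$. We use repeatedly
that $\{g\,dt\}=\{t\,dg\}$.

Suppose first that $\lambda\ne0$ or $n(p)\neq0$. Then $W_p$ is not
cuspidal, and $x^2+H=tM$, where $M$ is a unit that restricts to
$\kappa(a_1x+a_3)$. If $\lambda\ne0$, then $a/l^2\in t/\lambda^2+O$, and
\eqref{alpha2} gives the symbol $\{\lambda^{-2}t\,dM/M\}$. Its leading
term is $\kappa\,dx/(a_1x+a_3)=\kappa\eta$. If $\lambda=0$, then $M$ is
constant on the fiber, and the second class in \eqref{alpha2} is
$\{n^{-2}(x+c)\,dt\}$ up to a tame class. Its leading term is
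$dx/n^2=\kappa\eta$.

There remains the case $\lambda=n(p)=0$, in which $l,m,n,b,d\in\pi O$. Put
$\mu=(m/\pi)(p)$ and $\bar x=x+\kappa\mu$. Modulo $\pi^2$, equation
\eqref{W} reads
\[
y^2+\pi\mu xy=(\pi E)\,\bar x^2+\pi\cdot(\text{a polynomial in }x),
\]
where $\pi E=x+c+\pi e$. So the fiber has a cusp at $\bar x=0$, and
$a_{11}=\mu$, $a_{31}=\kappa\mu^2$. On the fiber $dx=0$ and
$\eta=dy/\bar x^2$. We also see that $\pi E/x^2=g^2+\pi g_1$, where
$g=y/(x\bar x)$ and where $g_1$ restricts to $\mu y/(x\bar x^2)$ plus a
function of $x$.

The symbol is the sum of $[aE/x^2,a)$ and $[aE/x^2,1+H/x^2)$. Up to tame
classes the first summand is
\[
\{\kappa^2Ex^{-2}dt\}=\{(\kappa gt)^2dt/t\}+\{\kappa^2g_1dt\}
=\{(\kappa g+\kappa^2g_1)\,dt\}.
\]
On the fiber $\kappa g+\kappa^2g_1$ is $\kappa y/\bar x^2$ plus a function
of $x$, so the leading term is $\kappa\eta$. In the second summand,
$1+H/x^2\equiv1+\pi\varphi$ modulo $\pi^2$ with $\varphi\in k(x)$. Its
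logarithmic differential is therefore $\varphi\,d\pi+\pi\omega'$, where
$\omega'$ is regular and restricts to zero. Since $\pi^2aE/x^2$ restricts
to a function of $x$, this summand is $\{\psi\,dt\}=\{t\,d\psi\}$ up to a
tame class, with $\psi\in k(x)$. Hence it is tame. \qed

\subsection{The symbol determines the local class}
The symbol sees only one component of the fiber of $J$. The next lemma
takes care of the others.

Let $P$ be a closed point of $W$, let $\Sigma$ be its preimage in $J$, and
let $\Lambda$ be the complete local ring of $W$ at $P$. Put
$\hat J=J\times_W\operatorname{Spec}\Lambda$ and $N=H^0(\hat J,\Omega^1)$.
The submodule $N_0$ generated by $d\Lambda$ has finite codimension in $N$.
By formal duality, the residue pairing identifies $H^2_\Sigma(J,\Omega^1)$
with the space of continuous linear functionals on $N$.

\begin{Lem}\label{cartier}
$i)$ $H^2_\Sigma(J,\Olog)=0$.

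$ii)$ A class in $H^2_\Sigma(J,\Omega^1)$ that vanishes on $N_0$ maps to
zero in $H^3_\Sigma(J,\Olog)$.
\end{Lem}
\pf The singularity is rational, so $H^i(\hat J,\cO)=0$ for $i>0$. It
follows that $H^0(\hat J,\cB^1)=d\Lambda$ and $H^1(\hat J,\cB^1)=0$. The
inverse Cartier operator is therefore a map
$\cC^{-1}\colon N\to N/d\Lambda$. It sends $f\,dg$ to $f^2g\,dg$, and so
induces a Frobenius-linear operator on $N/N_0$.

We claim that this operator is nilpotent. Otherwise it has a non-zero
fixed vector. So there is an $\omega\notin N_0$ with
$\cC^{-1}\omega-\omega=\sum_if_i\,dg_i$, where the $g_i$ lie in the
maximal ideal. Adding to $\omega$ the convergent series
$\sum_{r\ge0}\sum_if_i^{2^r}g_i^{2^r-1}dg_i\in N_0$, we arrange that
$\cC^{-1}\omega=\omega$ modulo $d\Lambda$. Then $\omega$ is a section of
$\Olog$. But $\Pic\hat J$ is torsion-free \cite{Lip}, so $\omega=dg/g$ for
a unit $g$ of $\Lambda$. This form lies in $N_0$, a contradiction.

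By duality $H^1_\Sigma(\Omega^2)=0$. The exact sequences
\[
0\to\cB^2\to\Omega^2\xrightarrow{\ \cC\ }\Omega^2\to0,\qquad
0\to\cZ^1\to\Omega^1\to\cB^2\to0
\]
now show that $H^1_\Sigma(\cZ^1)=H^1_\Sigma(\Omega^1)$, and that
$H^2_\Sigma(\cZ^1)$ is the space of functionals $\phi$ vanishing on
$d\Lambda$. The first of these spaces has finite dimension, so $1-\cC$ is
surjective on it. On the second, the compatibility of $\cC$ with residues
gives
\[
(\cC\phi)(\omega)^2=\phi(\cC^{-1}\omega).
\]
By the claim, $\cC$ is nilpotent on the functionals that vanish on $N_0$.
So $1-\cC$ is bijective on them, which proves $ii)$. If $\cC\phi=\phi$,
then $\phi(f\,dg)^{2^r}=\phi(f^{2^r}g^{2^r-1}dg)$, and this is zero for
$g$ in the maximal ideal and $r$ large. So $\phi$ vanishes on $N_0$, and
hence $\phi=0$. This proves $i)$. \qed

Suppose that a local class at $p$ has symbol zero. By (b) it comes from a
class in $\Br(J\setminus J_p)$. That class is unramified along the
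identity component of $J_p$. By purity it extends to $J\setminus\Sigma$,
where $\Sigma$ is the union of the other components. By the lemma it
extends to $J$, so it is zero. Thus \emph{a local class is determined by
its symbol}, and $A_p$ is a subgroup of $\Br(\KK_p)$. Enriques torsors are
killed by two, so this and (b) prove part $ii)$ of the theorem.

\subsection{The classes that occur}
\begin{Lem}\label{exist}
The kernel of $\kappa\colon A_p\to k$ is $A_p'$, and its image contains
$A_p''$.
\end{Lem}
\pf A tame symbol is given by an Artin--Schreier extension of $k(W_p)$. If
it comes from a local class, the extension is invariant under translation
by the smooth locus $W_p^0$, since the points of $W_p^0$ lift to
$K_p$-points. It is therefore \'etale over $W_p^0$.

A supersingular curve has no non-trivial \'etale double cover. An ordinary
curve $y^2+a_1xy=x^3+a_2x^2+a_6$ has exactly one. It is given by
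$(x+a_2)/a_1^2$, or equivalently by $hx^{-2}$ with
$h=a_6/a_1^2=\Delta/a_1^8$. On $\mathbf G_m$ or $\mathbf G_a$, with
coordinate $\tau$, a cover is given by a unique sum $\sum c_i\tau^i$ over
odd $i$. On $\mathbf G_m$ invariance forces the sum to vanish. On
$\mathbf G_a$ a non-trivial invariant cover has infinitely many
automorphisms fixing its point at infinity. So it has genus zero, and the
sum is $c_1\tau$. With $\tau=x/y$ this is equivalent to $c_1^4x^{-2}$.
Hence the kernel is contained in $A_p'$.

It remains to construct classes. In cases 2 to 4 we put $t=1/\pi$.

\emph{1. The tame class for $W_p$ ordinary.} Apply proposition~\ref{jac}
to (I) with $t=\pi$, $l=n=b=d=0$, $a=1$, $m=a_1$, $c=a_2$ and
$e=a_6/a_1^2$.

\emph{2. $W_p$ ordinary or nodal.} Given $\kappa\neq0$, define $\lambda$
by $a_1(p)=\kappa\lambda^2$. Let $L$ be the Artin--Schreier extension of
$K_p$ given by $t/\lambda^2$. Its norm map is surjective, so we can solve
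\[
y_0^2+y_0(a_1r)+(a_1r)^2t/\lambda^2=a_6
\]
in $K_p$ with $r\ne0$. Comparing valuations shows that $r\in\pi O$. The
element $(r+a_2)/a_1^2$ of $O$ has the form $f^2+f$, so the two points of
$W$ with $x=r$ are defined over $L$ and are conjugate. The divisor of
$x+r$ is thus a norm from $L$, and $[t/\lambda^2,x+r)$ is a local class.
Its leading term is $\lambda^{-2}dx/x=\kappa\eta$.

\emph{3. $W_p$ supersingular.} Given $\kappa\ne0$, translate $x$ by a
constant so that $a_4\equiv(\kappa a_1t)^2$ modulo $\pi$. Take
$\lambda=l=0$, $a=\kappa^2t$, $m=a_1$, $c=a_2$, $b=\sqrt{\kappa a_3(p)}$
and $n=a_3/b$. Put $g=t(b+\kappa n)^2+(\kappa mt)^2\in O$. Then \eqref{W}
is the given Weierstrass equation provided that
\[
a_4=bd+g,\qquad a_6=(b^2+m^2a)e+cg+ad^2+mand .
\]
These two equations determine $d\in\pi O$ and $e\in O$. We get a local
equation (II), and lemma~\ref{symbol} applies.

\emph{4. $W_p$ cuspidal with $a_{11}a_{31}\ne0$.} Put $r=a_{31}/a_{11}$.
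After translating $x$ by $a_3/a_1$ we have $a_3=0$ and
$(a_2,a_4,a_6)\equiv(r,r^2,r^3)$ modulo $\pi$. Take $\lambda=l=n=b=d=0$,
$m=a_1$, $c=a_2$, $a=\pi a_4/a_1^2$ and $e=t(a_2+a_6/a_4)$. This is a
local equation (II) with Jacobian $W$ and with $\kappa=a_{31}/a_{11}^2$.

\emph{5. The remaining classes for $W_p$ cuspidal.} Let $j\in\{1,2\}$ be
such that $\pi^j$ divides $a_1$ and $a_3$. For $\gamma\in k$ put
\[
\theta=\frac{y}{x^2+a_4},\qquad\omega=\gamma\theta\,\frac{d\pi}{\pi^j}.
\]
On the fiber $\theta^2=1/x$ and $d\theta=\eta$. So for $j=1$ the class
$\{\omega\}$ is tame with $h=\gamma^4$, and for $j=2$ it has leading term
$\gamma\eta$. It suffices to show that $\{\omega\}$ is the symbol of a
local class.

Let $P$ be the cusp and $J'=J\setminus\Sigma$. The curve $\Phi=W_p^0$ is
closed in $J'$, and $\theta$ is regular near it. The polar part of
$\omega$ along $\Phi$ is thus a class in $H^1_\Phi(J',\Omega^1)$. Let
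$\phi$ be its image under the maps to $H^1(J',\Omega^1)$ and then to
$H^2_\Sigma(J,\Omega^1)$. We have $\omega\wedge d\pi=0$ and
\[
\omega\wedge dx=\gamma\pi^{-j}\theta(a_1x+a_3)\,d\pi\wedge\eta,\qquad
\omega\wedge dy=\gamma\pi^{-j}(y+a_1y\theta)\,d\pi\wedge\eta .
\]
The first form has no pole along $\Phi$. The second has the same polar
part as $\gamma\pi^{-j}y\,d\pi\wedge\eta$, which has no other poles in a
punctured neighbourhood of $P$. So the products of $\phi$ with $d\pi$,
$dx$ and $dy$ vanish in $H^2_\Sigma(J,\Omega^2)$, and $\phi$ vanishes on
$N_0$.

Now consider the image of the polar part in $H^2_\Phi(J',\Olog)$. By
lemma~\ref{cartier} it maps to zero in $H^3_\Sigma(J,\Olog)$. Since
$H^2(J,\Olog)=0$, it is already zero in $H^2(J',\Olog)$. So it comes from
$H^1(J\setminus J_p,\Olog)$. The resulting Brauer class differs from
$\{\omega\}$ by a class unramified along $\Phi$, and so it has symbol
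$\{\omega\}$. \qed

\subsection{The canonical class}
Take a torsor with a non-zero local class at $p$. Let $X$ be its
relatively minimal model and $2F$ its fiber over $p$. By duality on the
generic fiber, $\eta$ is a rational section of $\omega_{X/\PP^1}$. Near
the fiber its divisor is $2\delta F$ for some $\delta\in\frac12\mathbf Z$,
which depends only on the local class. Summing over the double fibers we
have
\begin{equation}\label{K}
K_X\equiv\Bigl(-1+\sum\delta\Bigr)\cdot(\text{a fiber}),\qquad
\chi(\cO_X)=\chi(\cO_J)=1 .
\end{equation}
So $X$ is an Enriques surface exactly when $\sum\delta=1$.

\begin{Lem}\label{delta}
A non-zero class $\alpha\in A_p$ has $\delta=\frac12$ if $\kappa=0$, and
$\delta=1$ if $\kappa\ne0$.
\end{Lem}
\pf By (b) we may assume that $2F$ is the only multiple fiber of $X$.
Write $\hat X$ for the base change of $X$ to $\hat O=k[[\pi]]$.

\emph{Step 1. We have $\delta\geq\frac12$, and if $\delta\ge\frac32$ then
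$\cO(F)|_{2F}$ is trivial.} By relative duality, pairing with $\eta$ maps
$H^1(\hat X,\cO)$ onto $\pi^\ell\hat O$, where
$\ell=\lfloor\delta\rfloor$. The equality of Euler characteristics in
\eqref{K} then says that the torsion of $H^1(\hat X,\cO)$ has length
$\ell$. In particular $\ell\geq0$. Now $h^0(\cO_{2iF})$ is $i$ plus the
length of the $\pi^i$-torsion, and $h^0(\cO_{iF})\le i$. So the torsion is
cyclic.

If $\delta=0$, then $\cO(F)|_F\cong\omega_F$ is trivial. This gives
$h^0(\cO_{2F})=2$, contradicting $\ell=0$. If $\delta=\frac32$, then
$\cO(F)|_{2F}\cong\omega_{2F}$ has two independent sections. One of them
is non-zero on $F$, and so vanishes nowhere. If $\delta\ge2$, then
$h^0(\cO_{4F})=4$. So $\cO(-F)|_{3F}$ has three independent sections, and
again one of them vanishes nowhere.

\emph{Step 2. The class $\alpha$ on two discs.} Let $\tau=x/y$ be the
parameter of the formal group of $W$. The pull-back of $\alpha$ to
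$\hat O[[\tau]][1/\pi]$ has the form
\[
\{\pi^{-1}(g\,d\tau+g'd\pi)\},\qquad g,g'\in k[[\pi,\tau]],\quad
g(0,0)=\kappa .
\]
Indeed, we may write the symbol as $\{\omega/\pi\}$ with $\omega$ a
rational form. Then $\alpha-\{\omega/\pi\}$ is unramified along $W_p$, so
it vanishes over the complete local ring at a general point of $W_p$. A
translation moves this point to the origin and preserves $\alpha$ and
$\eta$.

Let $R=k[\xi][[\pi]]$. This ring is regular, and its Picard and Brauer
groups vanish, as those of $k[\xi]$ do. Pull $\alpha$ back to $R[1/\pi]$.
Under $\tau=\pi\xi$ it becomes $\{\kappa\xi\,d\pi/\pi\}$, which is
non-zero if $\kappa\ne0$. Under $\tau=\pi^2\xi$ it becomes zero.

\emph{Step 3. A family of line bundles.} Cover the formal completion of
$\hat X$ by two affine open sets, and let $f$ be a function on their
intersection. By the existence theorem, the transition function
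$1+\sigma f$ defines a line bundle $\cL_\sigma$ on
$\hat X\otimes\hat O[[\sigma]]$. The Picard stack of a curve is smooth, so
this family is induced from a family over a smooth $\hat O$-scheme. The
smooth locus of $J$ is the N\'eron model of its generic fiber. Hence the
classifying map of the family is given by a power series
$\tau(\sigma)\in\sigma\hat O[[\sigma]]$. Its linear coefficient is the
pairing of $\eta$ with the class of $f$ in $H^1(\hat X,\cO)$.

If $\delta=\frac12$, we can choose $f$ so that this coefficient is a unit.
Then the tautological point over $\hat O[[\tau]][1/\pi]$ is represented by
a line bundle. So $\alpha$ vanishes there, and $\kappa=0$ by step~2.

\emph{Step 4. We have $\delta\le1$.} Suppose not. By step~1 we can choose
$f$ with $\cL_\pi\cong\cO(F)$. Since $\ell\geq1$, the linear coefficient
of $\tau(\sigma)$ is divisible by $\pi$, and therefore
$\tau(\pi\xi)=\pi^2r(\xi)$ with $r\in R$. Both $\cL_0$ and $\cL_\pi$ are
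trivial on the generic fiber, so $r(0)=r(1)=0$.

By step~2 the point $\tau=\pi^2\xi$ is represented by a line bundle over
$R[1/\pi]$. Extend it to a line bundle $\mathcal P$ on the regular scheme
$\hat X\otimes R$. The bundle $\cL_{\pi\xi}$ and the pull-back of
$\mathcal P$ under $\xi\mapsto r(\xi)$ have the same classifying map. As
$\Pic R[1/\pi]=0$, they are isomorphic away from $\pi=0$. So they differ
by a combination of the components of $F$ that does not depend on $\xi$.
Putting $\xi=0$ and $\xi=1$ gives $\cL_0\cong\cL_\pi$. Thus $\cO(F)$ is
trivial on $\hat X$. This is absurd, since a function with divisor $F$
would lie in $\hat O$, while $\pi$ has divisor $2F$.

We have shown that $\delta$ is $\frac12$ or $1$, and that $\delta=\frac12$
implies $\kappa=0$. If $\delta=1$, then $X$ is an Enriques surface with a
single double fiber. It has an equation (II) by theorem~\ref{first}, and
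so $\kappa\ne0$ by lemma~\ref{symbol}. \qed

\subsection{End of the proof}
By theorem~\ref{first} and \S3.1, the symbols of an Enriques torsor lie in
the sets listed in part $iii)$. Conversely, by (b), lemma~\ref{delta} and
\eqref{K}, every element of these sets comes from an Enriques torsor. In
particular every class in $A_p$ with $\kappa\ne0$ comes from an equation
(II), so that $\kappa\in A_p''$ by lemma~\ref{symbol}. Together with
lemma~\ref{exist} this gives the exact sequence. The statement about types
follows from theorem~\ref{first} and $a_1(p)=\kappa\lambda^2$. This proves
$iii)$.

For $i)$, suppose that \eqref{W} has only rational double points. By
proposition~\ref{jac} the equation defines a torsor with class
\eqref{alpha}. Its symbol vanishes at every finite point where
$\rho\ne0$. Indeed, the first entry is regular along that fiber, and
either it vanishes there or the second entry is a unit. At the remaining
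points the symbols were found in \S3.1, and $iii)$ shows that we have an
Enriques surface of the stated type.

Conversely, suppose that the equation defines a surface birational to an
Enriques surface. The surface is not ruled, so its generic fiber is
geometrically integral and regular. Its Jacobian has $\chi(\cO)=1$, so
\eqref{W} is minimal and has only rational double points. This proves
theorem~\ref{second}.

Finally we justify the example given after the theorem. If $W$ is elliptic
with $j=a_1^{12}/\Delta\not\equiv0$, then $a_1$ has a single zero $p$ and
$\deg j=12-\operatorname{ord}_p\Delta$. By the table, $\alt$-torsors exist
if and only if $W_p$ is smooth or $a_{31}\ne0$. At a cuspidal fiber
$\Delta\equiv a_{31}^4\pi^4$ modulo $\pi^5$, so this condition says that
$\operatorname{ord}_p\Delta$ is $0$ or $4$.

\section{Proof of theorem~\ref{third}}
The index $i$ of the half-fiber $\wt E_i$ is an invariant of an
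exceptional surface, and the fibration is unique. For $i=6$ it is the only
elliptic fibration, and for $i=8$ it is the only genus-one fibration
\cite{ESB}. For $i=7$ the graph of all smooth rational curves on the
surface contains only one $\wt E_7$, see \cite{ESB,KKM}. By
theorem~\ref{second} we must therefore classify the Weierstrass models
together with their symbols. In both types the double fibers are preserved
individually, so an isomorphism has the form
\begin{equation}\label{subst}
t\mapsto\mu t+t_0,\qquad x\mapsto\nu^2x+r,\qquad
y\mapsto\nu^3y+\nu^2\sigma x+\tau ,
\end{equation}
with $\mu,\nu\in k^*$, $t_0\in k$ and polynomials $\sigma,r,\tau$ of
degrees at most $1,2,3$.

\subsection{The $\Zt$ case}
Equation \eqref{S1} is (I) with $\eps=1$, $l=b=0$, $a=1$, $m=c=v^2t$,
$n=\beta t$, $d=v^3t+\gamma t^2$ and $e=t^4+1$. So $h=1$ at both double
fibers, and \eqref{W} has $a_1=a_2=v^2t$, $a_3=0$, $a_4=\beta^2t^3$ and
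\[
a_6=v^4t^2+v^6t^3+(v^2\beta^2+v^5\beta)t^4
 +(\gamma^2+v^2\beta\gamma)t^5+v^4t^6 .
\]
An isomorphism must have $t_0=0$. It multiplies the two values of $h$ by
$\nu^{-4}$ and $\mu^4\nu^{-4}$, so it matches the symbols if and only if
$\mu=\nu=1$. It then preserves $a_1$, and so $v$.

If $v\ne0$, the condition $a_3=0$ forces $r=0$, and $(a_4,a_6)$ changes by
$(a_1\tau,\tau^2)$. Two of our equations are related in this way if and
only if they have the same value of
\begin{multline*}
a_1^2a_6+a_4^2=v^8t^4+v^{10}t^5+(\beta^4+v^6\beta^2+v^9\beta)t^6\\
+v^4(\gamma^2+v^2\beta\gamma)t^7+v^8t^8 .
\end{multline*}
If $v=0$, then $r=\sigma^2$ and $a_4$ changes by the square $\sigma^4$. So
$\sigma=0$ and $\beta$ is preserved. Then $a_6$ changes by a square, so
$\gamma$ is preserved as well. The map on parameters in part $i)$ is
clearly onto $k^3\setminus0$, and its general fiber has eight points.

\subsection{The $\alt$ case}
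Equation \eqref{S2} is (II) with $\eps=1$, $\lambda=l=m=c=e=0$, $a=t$,
$b=w$, $n=wt+\beta$ and $d=\gamma$. Its Jacobian is
\begin{equation}\label{W2}
y^2+w(wt+\beta)y=x^3+(\beta^2t+w\gamma)x+\gamma^2t .
\end{equation}
We claim that the symbol at infinity is $\{\theta\,dt\}$, where
$\theta=ty/x^2$. In the local coordinates $x_1=x/t^2$ and $y_1=y/t^3$ we
have $\theta=y_1/x_1^2$ and $x_1^3\equiv y_1^2+\pi^2w^2y_1$ modulo
$\pi^3$. The class \eqref{alpha} is the sum of
\begin{align*}
[\,t^2/x_1,\ t)&=\{\theta\,dt\}+\{w^2y_1x_1^{-4}\,d\pi/\pi\},\\
[\,t^2/x_1,\ 1+\pi(w+\beta\pi)^2/x_1^2)
 &=\{w^2x_1^{-3}\,dt\}+\{w^4x_1^{-5}\,d\pi/\pi\}.
\end{align*}
The two last terms cancel, since $(y_1x_1^{-4})^2=x_1^{-5}$ on the fiber.
The class $\{w^2x_1^{-3}dt\}=\{w^2tx_1^{-6}d(x_1^3)\}$ is zero, since
$d(x_1^3)$ is divisible by $\pi^2$. This proves the claim.

Consider more generally the equations $y^2+a_3y=x^3+a_4x+a_6$ with
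$a_3,a_4,a_6$ of degree at most one, each with the symbol
$\{\theta\,dt\}$. In a substitution \eqref{subst} between two of them,
$r=\sigma^2$, the polynomial $\sigma$ is constant and $\deg\tau\le1$.
Expanding $\theta$ modulo $\pi^2$, we find that the symbol becomes
\[
\{\mu^2\nu^{-1}\theta\,dt\}
+\{(\mu t_0\nu^{-1}\theta+\mu^2\nu^{-2}\sigma\theta^2)\,d\pi/\pi\}.
\]
By (c) this equals $\{\theta\,dt\}$ if and only if $\nu=\mu^2$ and
$\sigma=t_0^2$. So the isomorphisms that match the symbols are the
composites of a translation
\[
t\mapsto t+t_0,\qquad x\mapsto x+t_0^4,\qquad y\mapsto y+t_0^2x+\tau
\]
and a scaling $(t,x,y)\mapsto(\mu t,\mu^4x,\mu^6y)$. With
$\mu=\zeta^{-2}$, the scaling sends $(w,\beta,\gamma)$ to
$(\zeta^5w,\zeta^7\beta,\zeta^{11}\gamma)$. So we may take the first
non-zero parameter to be $1$, as was also observed in \cite{Sal}. This
settles the case $w=\beta=0$.

If $w=1$, the translation with $t_0=\beta$ and $\tau=\gamma^2+\beta^6$
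turns \eqref{W2} into
\[
y^2+ty=x^3+Ix+I' .
\]
An isomorphism between two equations of this form has $t_0=0$, $\mu^5=1$
and $\tau^2+a_3\tau=0$. It multiplies $(I,I')$ by $(\mu^2,\mu^{-2})$.
Every pair $(I,I')$ occurs, since eliminating $\gamma$ leaves a monic
equation of degree $32$ for $\beta$.

If $w=0$ and $\beta=1$, the equation is $y^2=x^3+tx+\gamma^2t$. A
translation adds $t_0^8+t_0$ to $a_4$, so we need $t_0\in\mathbb F_8$.
With the appropriate constant $\tau$ it then replaces $\gamma$ by
$\gamma+t_0^2$. The scalings that preserve $\beta=1$ multiply $\gamma$ by
the elements of $\mathbb F_8^*$. So the isomorphism classes are the orbits
on $k$ of the affine group of $\mathbb F_8$. These are the fibers of
$\gamma\mapsto(\gamma^8+\gamma)^7$, and theorem~\ref{third} is proved.

\end{document}
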